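\documentclass[aps,prd,nofootinbib,11pt]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\DD}{D\bar D}
\newcommand{\DV}{D\bar D^*}
\newcommand{\VV}{D^*\bar D^*}

\begin{document}

\title{Radiative decays of the spin-2 partner of $X(3872)$\\ from heavy quark spin symmetry and two-photon data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ratio $R_{X_2}=\Gamma(X_2\to\gamma\psi(2S))/\Gamma(X_2\to\gamma J/\psi)$ for the $\VV$ molecular partner of the $X(3872)$ has been predicted to be below 1.0, from loops with the counterterms set to zero. We derive relations that hold for any value of the counterterms, at leading order in the heavy quark expansion. Spin symmetry gives $R_{X_2}=3.3\,R_{X(3872)}$, and we bound the correction from the charmed-meson thresholds near the $\psi(2S)$ in closed form. We then normalize the radiative modes to $X_2\to\omega J/\psi$ and find $\Gamma(X_2\to\gamma J/\psi)/\Gamma(X_2\to\omega J/\psi)\lesssim1.5\%$, with no unknown coupling. Together with the published results on $\gamma\gamma\to\omega J/\psi$, this limits the $X_2$ yield in the $\gamma J/\psi$ mode at Belle to about 2 events, where at least 35 were expected. In the $\gamma\psi(2S)$ mode the limit is about 5 events, against an excess of $19\pm7$ at 4014~MeV. That excess can be the $X_2$ with $R_{X_2}\lesssim1$ only if spin symmetry fails by a factor of about five in amplitude. We also identify a factor of two in the $\psi\DV$ Feynman rule of the earlier calculation.
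\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many of the charmonium-like states found since 2003 lie close to a two-hadron threshold and are candidates for hadronic molecules~\cite{Guo:2017jvc,Brambilla:2019esw}. The best known is the $X(3872)$~\cite{Belle:2003}. If it is a $\DV$ molecule, heavy quark spin symmetry (HQSS) implies a $2^{++}$ partner, $X_2$, at the $\VV$ threshold~\cite{Nieves:2012,Guo:2013}, a state anticipated in Ref.~\cite{Tornqvist}. Belle found a candidate in $\gamma\gamma\to\gamma\psi(2S)$ at $(4014.3\pm4.0\pm1.5)$~MeV, with $19\pm7$ events and a global significance of $2.8\sigma$~\cite{Belle:2021}. For a tensor produced with helicity 2, its strength is
\begin{equation}
\Gamma_{\gamma\gamma}\,\text{Br}(\gamma\psi(2S))=(1.2\pm0.4\pm0.2)~\text{eV}.
\label{eq:belle}
\end{equation}

Shi, Dias and Guo~\cite{Shi:2023} calculated the radiative decays of the $X_2$ from charmed-meson loops. For the ratio
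\begin{equation}
R_X\equiv\frac{\Gamma(X\to\gamma\psi(2S))}{\Gamma(X\to\gamma J/\psi)}
\end{equation}
they found $R_{X_2}/R_{X(3872)}=1.43$--$1.67$. With the BESIII limit $R_{X(3872)}<0.59$~\cite{BESIII:2020}, this gave $R_{X_2}\lesssim1.0$ and at least 35 events in $\gamma\gamma\to X_2\to\gamma J/\psi$ at Belle. The loops diverge, however. The finite parts of the counterterms were set to zero, and those of the two states were treated as unrelated. Since the counterterms enter at leading order~\cite{Guo:2014taa,Molnar,Guo:2026}, a relation that allows for them is needed.

The experimental input has also changed. LHCb measured $R_{X(3872)}=1.67\pm0.25$~\cite{LHCb:2024}, while Belle and Belle~II recently obtained $R_{X(3872)}<1.7$ and an improved $\gamma J/\psi$ rate~\cite{BelleII:2026}. The tension between LHCb and BESIII is unresolved (see Ref.~\cite{Nakamura} for one proposal), so we give results for both.

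Later work on the $X_2$ includes a study of its direct production in $e^+e^-$ collisions, which again recommends the $\gamma J/\psi$ mode~\cite{Shi:2024}, and a loop-model estimate of its $\omega J/\psi$ width~\cite{Zheng}. A search in $\gamma\gamma\to\omega J/\psi$ was proposed in Ref.~\cite{Yue} for a scalar assignment of the Belle structure. Two-photon data, including this channel, were used in Ref.~\cite{Baru:2017} to test whether the $X(3915)$ could be the $X_2$.

Here we relate three decays of the $X_2$, into $\gamma J/\psi$, $\gamma\psi(2S)$ and $\omega J/\psi$, to the same decays of the $X(3872)$. We use the spin decomposition of Voloshin~\cite{Voloshin}, the factorization of short-distance decays of Braaten and Kusunoki~\cite{Braaten}, and coordinate-space loops in the manner of Mehen~\cite{Mehen:2015}. Spin-symmetry relations among radiative decays are known for quarkonia~\cite{DeFazio} and for molecules~\cite{Ma}, and $X(3872)\to\gamma\psi(2S)$ was treated in effective field theory in Ref.~\cite{MehenSpringer}. To our knowledge, two results are new: the counterterm-independent bound on the threshold corrections, and the limits on the radiative modes that follow from $\omega J/\psi$.

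As in Ref.~\cite{Shi:2023}, both states are taken to be narrow, pure $S$-wave molecules. We thus leave out mixing with the $\chi_{cJ}(2P)$ and the pion-induced $D$ waves studied in Ref.~\cite{Baru:2016}.

Section~\ref{sec:form} contains the vertices, the amplitudes and the parameters. The ratio $R_{X_2}$ and the two-photon yields are obtained in Section~\ref{sec:res}, and Section~\ref{sec:sum} is a summary. The spin algebra is given in Appendix~\ref{app:spin}, and a comparison with the loops of Ref.~\cite{Shi:2023} in Appendix~\ref{app:comp}.

\section{Formalism}
\label{sec:form}

\subsection{The vertices}

We write $X_1$ for the $X(3872)$ and $m_J$ for the mass of $X_J$. Let $|a,j\rangle$ be the state of a charmed-meson pair in which the $c\bar c$ spin $\bm S_H$ and the light spin $\bm S_L$ both equal one, with Cartesian indices $a$ and $j$. Both molecules lie in this sector~\cite{Voloshin}. Their spin states are $X^{aj}|a,j\rangle$, where the normalized tensor $X^{aj}$ is antisymmetric for $J=1$ and symmetric and traceless for $J=2$.

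Let $\Pi_0$, $\Pi_1$ and $\Pi_2$ project a tensor on its trace, antisymmetric and symmetric traceless parts. Within this sector, the projectors on the meson channels are
\begin{equation}
P_{\DD}=\tfrac34\Pi_0,\qquad P_{\DV}=\Pi_1,\qquad P_{\VV}=\Pi_2+\tfrac14\Pi_0 .
\label{eq:proj}
\end{equation}
For each light flavor $q=u,d$ and relative momentum $\bm p$, the HQSS vertices are
\begin{equation}
\langle\bm p;a,j|V|X_J\rangle=\frac{\chi_J}{\sqrt8}\,X^{aj},\qquad
\langle\bm p;a,j|V|\psi\rangle=\sqrt2\,g\,\epsilon_\psi^a\,p^j .
\label{eq:vert}
\end{equation}
The states are normalized to unity. The numerical factors make $\chi_J$ and $g$ equal to the couplings $\chi_{\rm nr}$ and $g_2$ of Ref.~\cite{Shi:2023}. We write $g'$ for the $\psi(2S)$ coupling.

The mesons have a common kinetic mass $M$, while the three thresholds $T_c$, with $c=\DD,\DV,\VV$, are kept distinct. The $c\bar q$ meson sits at $\bm r/2$ and has charge $e_q=\frac23-Q_q$. The antimeson sits at $-\bm r/2$. Only the part of the electromagnetic interaction that is odd in $\bm r$ connects the $S$ wave to the $P$ wave. In the long-wavelength limit it reads
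\begin{equation}
H=-e\,e_q\,\bm r\cdot\bm E-e\,\bm m_q\cdot\Big[\tfrac12(\bm r\cdot\nabla)\bm B-\frac{\bm p\times\bm E}{M}\Big],\qquad
\bm m_q=\frac{2}{3m_c}\bm S_H-Q_q\beta\,\bm S_L .
\label{eq:H}
\end{equation}
Here $e\bm m_q$ is the difference of the two magnetic moments, and $\beta$ is the light-quark magnetic parameter~\cite{Hu}. The last term in the bracket is the electric dipole moment of a moving magnetic moment. It is of the same order as the gradient term, because $p/M\sim kr$ for a photon of energy $k$. In this gauge the $\psi$ vertex generates no contact diagram.

The sum over flavors gives $\sum_qe_q=1$ and
\begin{equation}
\bm m\equiv\sum_q\bm m_q=-\tfrac12(\mu_-\bm S+\mu_+\bm K),\qquad
\mu_\pm=\frac\beta3\pm\frac4{3m_c},
\end{equation}
with $\bm S=\bm S_L+\bm S_H$ and $\bm K=\bm S_L-\bm S_H$.

By leading order we mean that the splittings of the thresholds near the $\psi(2S)$ and all phase-space factors are kept exactly, while the other $1/m_c$ effects are dropped. Thus $\mu_\pm=\beta/3$ at leading order. We display the charm magnetic moment only to estimate corrections.

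\subsection{The amplitude $X_J\to\gamma\psi$}

We begin with the short-distance part. For a shallow state it is the product of $\chi_J$ and a transition amplitude of the meson pair~\cite{Braaten}. At leading order the $c\bar c$ spin is a spectator, so that
\begin{equation}
{\cal M}^{\rm cont}=\chi_J\,\epsilon_\psi^{*a}X^{aj}\,T^j ,
\label{eq:WE}
\end{equation}
with the same $T^j$ for $J=1$ and $J=2$. By parity, $\bm T$ is a polar vector. It is linear in the photon polarization $\bm\epsilon^*$ and otherwise depends only on the photon direction $\bm n$. Since $\bm n\cdot\bm\epsilon^*=0$ and $\bm n\times\bm\epsilon^*$ is axial, $\bm T$ is parallel to $\bm\epsilon^*$. Gauge invariance supplies a factor of $k$.

For each $\psi$ there is therefore a single counterterm $\lambda$, of electric dipole type, and the two molecules share it. Moreover, the polarization average of $X^{aj}X^{*aj'}$ is $\delta^{jj'}/3$ for both spins. The short-distance widths thus differ only by $\chi_J^2$ and kinematics.

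For the $J/\psi$, all thresholds are more than 630~MeV above the mass, and we absorb the loops into $\lambda$. The $\psi(2S)$ is only about 50~MeV below the $\DD$ threshold, so its loops must be kept. With $u_a=e^{-ar}/(4\pi r)$, Eq.~\eqref{eq:vert} gives the two-meson wave functions, up to phases,
\begin{equation}
\Psi_{X}=\frac{\chi_JM}{\sqrt8}\,u_a\,X^{bj}|b,j\rangle,\qquad
\Psi_\psi=\sqrt2\,gM\sum_c(\partial^ju_{b_c})\,\epsilon_\psi^b\,P_c|b,j\rangle .
\label{eq:wf}
\end{equation}
The binding momenta are $a^2=M(T_J-m_J)$ and $b_c^2=M(T_c-m_J+k)$, where $T_J$ is the threshold of the channel that forms $X_J$. Two overlap integrals occur:
\begin{align}
\int d^3r\,(\partial^ju_b)\,r^i\,u_a&=-\frac{\delta^{ij}}{12\pi}\int_0^\infty dr\,(1+br)e^{-(a+b)r}=-\frac{\delta^{ij}}{12\pi}\,f,\label{eq:I1}\\
\int d^3r\,(\partial^ju_b)\,p^i\,u_a&=-\frac{i\delta^{ij}}3\int^\Lambda\!\frac{d^3l}{(2\pi)^3}\frac{l^2}{(l^2+a^2)(l^2+b^2)}=\frac{i\delta^{ij}}{12\pi}\Big(h-\frac{2\Lambda}\pi\Big),\label{eq:I2}
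\end{align}
where terms that vanish for a large cutoff $\Lambda$ are dropped, and
\begin{equation}
f=\frac{a+2b}{(a+b)^2},\qquad h=\frac{a^2+ab+b^2}{a+b}.
\end{equation}

Let $\nu=0,\dots,J$ be the spin projection of $X_J$ along $\bm n$, for a photon of positive helicity. The spin matrix elements are evaluated in Appendix~\ref{app:spin}. In units of the electric dipole structure of Eq.~\eqref{eq:WE}, the loop amplitudes are
\begin{align}
L^{(1)}_\nu={}&f_{\DV}+\frac k4\Big[(1-\nu)\mu_-f_{\DV}+\mu_+\big(\nu f_{\DD}+f_{\VV}\big)\Big]\nonumber\\
&-\frac1{2M}\Big[\mu_-h_{\DV}+\mu_+\big(h_{\DD}+2h_{\VV}\big)\Big],\label{eq:L1}\\
L^{(2)}_\nu={}&f_{\VV}+\frac k4\Big[(3-\nu)\mu_-f_{\VV}+(\nu-1)\mu_+f_{\DV}\Big]
-\frac1{2M}\Big[3\mu_-h_{\VV}+\mu_+h_{\DV}\Big].\label{eq:L2}
\end{align}
The divergent terms, omitted here, are $(\mu_-+3\mu_+)\Lambda/(\pi M)$ for $J=1$ and $(3\mu_-+\mu_+)\Lambda/(\pi M)$ for $J=2$. At leading order they are equal and independent of $\nu$. The single counterterm therefore renormalizes all five helicity amplitudes.

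Inserting Eqs.~\eqref{eq:wf} and \eqref{eq:I1} in the dipole formula $\Gamma=\frac43\alpha k^3|\langle\bm r\rangle|^2$, with the recoil factor $m_\psi/m_J$, we obtain
\begin{equation}
\Gamma(X_J\to\gamma\psi)=\frac{\alpha M^4}{432\pi^2}\,\frac{m_\psi}{m_J}\,\chi_J^2\,k^3A_J^2,\qquad
A_J^2=\sum_\nu w^{(J)}_\nu\big|\lambda+gL^{(J)}_\nu\big|^2 .
\label{eq:width}
\end{equation}
The weights are the normalized squares of $\langle1,\nu-1;1,1|J,\nu\rangle$, namely $w^{(1)}=(\frac12,\frac12)$ and $w^{(2)}=(\frac1{10},\frac3{10},\frac35)$.

Let $\bar L_J$ and $s_J$ be the mean and the standard deviation of $L^{(J)}_\nu$ with these weights. Then $A_J$ is the length of the vector $(\lambda+g\bar L_J,\;gs_J)$. The counterterm cancels in the difference of the two vectors, and the triangle inequality gives
\begin{equation}
|A_2-A_1|\le|g|\,d,\qquad d=\sqrt{(\bar L_2-\bar L_1)^2+(s_2-s_1)^2}.
\label{eq:tri}
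\end{equation}
This bound holds for every complex $\lambda$ and does not depend on the cutoff.

\subsection{The amplitude $X_J\to\omega J/\psi$}

Equation~\eqref{eq:WE} also applies when the photon is replaced by an $\omega$. In the $S$ wave, $\bm T$ is a constant times $\bm\epsilon^*_\omega$. A $D$ wave is negligible for the $X(3872)$, which is at threshold, and can only add to the $X_2$ width. With a common constant $C$,
\begin{equation}
\Gamma(X_1\to\omega J/\psi)=C\,\frac{\chi_1^2}{m_1}\,\bar p,\qquad
\Gamma(X_2\to\omega J/\psi)\ge C\,\frac{\chi_2^2}{m_2}\,p_2 ,
\label{eq:om}
\end{equation}
where $p_2$ is the two-body momentum.

The $X(3872)$ lies below the nominal threshold, by $\delta=m_\omega+m_{J/\psi}-m_1$. Its $\omega J/\psi$ width is defined as the $J/\psi\,3\pi$ width divided by $B_{3\pi}=\text{Br}(\omega\to3\pi)$. Hence
\begin{equation}
\bar p=\frac1{B_{3\pi}}\int dm\,\frac{2m^2}{\pi}\,\frac{\Gamma_{3\pi}(m)\,p(m)}{(m_\omega^2-m^2)^2+m^2\Gamma_\omega^2(m)} ,
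\label{eq:pbar}
\end{equation}
with $m$ the three-pion mass. We need an upper bound on $\bar p$. Set $x=m_\omega-m\ge\delta$ and bound the three factors in turn.

First, the denominator is at least $x^2(m_\omega+m)^2\ge4m^2x^2$.

Second, with $Q=x-\delta$ and $Q_0=m_1-m_{J/\psi}<m_{J/\psi}$,
\begin{equation}
p^2=\frac{Q(2m_1-Q)(2Q_0-Q)(2m_{J/\psi}+Q)}{4m_1^2}\le2\tilde\mu Q,\qquad
\tilde\mu=\frac{Q_0\,m_{J/\psi}}{m_1}.
\end{equation}

Third, $\Gamma_{3\pi}(m)\propto m\int dE_1dE_2\,|\bm p_1\times\bm p_2|^2|F|^2$, where $F$ is the $\omega\to3\pi$ form factor and we take equal pion masses. Measuring energies in units of $m$ extracts a factor $m^7$. We have
\begin{equation}
4|\bm p_1\times\bm p_2|^2=2\sum_{i<j}p_i^2p_j^2-\sum_ip_i^4 ,
\end{equation}
and the derivative of the right side with respect to $m_\pi^2$ at fixed energies is $-2\sum_ip_i^2<0$. Lowering $m$ raises $m_\pi/m$, so it reduces both the rescaled integrand and the region where it is positive.

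We take $F$ to be constant or $\rho$ dominated~\cite{GSW}. In the latter case $F\propto\sum_i(m_\rho^2-t_i)^{-1}$, where the two-pion masses squared $t_i<m_\rho^2$ decrease with $m$ at fixed $E_i/m$. In neither case does $|F|$ grow as $m$ is lowered. Therefore
\begin{equation}
\Gamma_{3\pi}(m)\le B_{3\pi}\Gamma_\omega\,(m/m_\omega)^7\le B_{3\pi}\Gamma_\omega\,e^{-7x/m_\omega}.
\end{equation}

Combining the three bounds and setting $z=7\delta/m_\omega$, we find
\begin{equation}
\bar p\le\frac{\Gamma_\omega\sqrt{2\tilde\mu}}{2\pi}\int_\delta^\infty\!dx\,\frac{\sqrt{x-\delta}}{x^2}\,e^{-7x/m_\omega}
=\Gamma_\omega\sqrt{\frac{\tilde\mu}{8\delta}}\left[(1+2z)\,\text{erfc}\sqrt z-2\sqrt{\frac z\pi}\,e^{-z}\right].
\label{eq:pbound}
\end{equation}
The integral follows by differentiating $\int_0^\infty dQ\,\sqrt Q\,e^{-\kappa Q}/(Q+\delta)=\sqrt{\pi/\kappa}-\pi\sqrt\delta\,e^{\kappa\delta}\,\text{erfc}\sqrt{\kappa\delta}$ with respect to $\delta$.

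\subsection{The parameters}

We use the inputs of Ref.~\cite{Shi:2023}, supplemented by Ref.~\cite{PDG}. In MeV,
\begin{gather*}
m_D=1867.25,\quad m_{D^*}=2008.56,\quad m_1=3871.64,\quad m_2=4014.3,\quad \beta^{-1}=379,\quad m_c=1863,\\
m_{J/\psi}=3096.90,\quad m_{\psi(2S)}=3686.10,\quad m_\omega=782.66,\quad \Gamma_\omega=8.68 ,
\end{gather*}
and $M=(m_D+3m_{D^*})/4=1973.2$~MeV. The photon energies for $J=1,2$ are $k_J=697.2,\ 812.6$~MeV for the $J/\psi$ and $k'_J=181.1,\ 314.8$~MeV for the $\psi(2S)$. They give
\begin{equation}
(k_2/k_1)^3=1.583,\qquad(k_2'/k_1')^3=5.252 .
\label{eq:kin}
\end{equation}

For the $\omega$ mode, $\delta=7.92$~MeV, $\tilde\mu=619.7$~MeV and $z=0.0708$. The bracket in Eq.~\eqref{eq:pbound} is then 0.527, and
\begin{equation}
\bar p\le14.3~\text{MeV},\qquad p_2=421.3~\text{MeV}.
\label{eq:pnum}
\end{equation}
Shifting $m_1$ by $\pm1$~MeV moves the bound to 16.0 or 12.9~MeV, so a narrow $X(3872)$ line shape has little effect.

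The product branching fractions in $B^+\to X(3872)K^+$ are $(2.52\pm0.34\pm0.13)\times10^{-6}$ for $\gamma J/\psi$~\cite{BelleII:2026} and $(8.63\pm0.82\pm0.52)\times10^{-6}$ for $\pi^+\pi^-J/\psi$~\cite{Belle:2011}. The ratio of $\omega J/\psi$ to $\pi^+\pi^-J/\psi$ is $0.8\pm0.3$ at the $B$ factories~\cite{Belle:2011} and $1.6^{+0.4}_{-0.3}\pm0.2$ at BESIII~\cite{BESIII:2019}. We use $1.1\pm0.4$, which gives
\begin{equation}
\rho\equiv\frac{\Gamma(X(3872)\to\gamma J/\psi)}{\Gamma(X(3872)\to\omega J/\psi)}=0.27\pm0.11 .
\label{eq:rho}
\end{equation}

The absolute $\gamma J/\psi$ width is needed only for the threshold correction. With $\text{Br}(B^+\to X(3872)K^+)\simeq2.1\times10^{-4}$~\cite{BaBar:2020}, the branching fraction is 1.2\%. A total width between 0.22~MeV (Flatt\'e~\cite{LHCb:2020}) and 1.19~MeV (Breit--Wigner~\cite{PDG}) then gives $\Gamma(X(3872)\to\gamma J/\psi)=2.6$--$14$~keV.

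\section{Numerical results}
\label{sec:res}

\begin{table}[tb]
\caption{\label{tab:loop} Loop functions for $X_J\to\gamma\psi(2S)$. The entries $a$, $b_c$ and $h_c$ are in GeV, and $f_c$ is in GeV$^{-1}$.}
\begin{tabular*}{\columnwidth}{@{\extracolsep\fill}lccccc}
\hline\hline
 & $a$ & channel & $b_c$ & $f_c$ & $h_c$\\
\hline
$X(3872)$ & 0.0907 & $\DD$ & 0.2945 & 4.581 & 0.316\\
 & & $\DV$ & 0.6046 & 2.689 & 0.616\\
 & & $\VV$ & 0.8027 & 2.125 & 0.812\\
$X_2$ & 0.0746 & $\DV$ & 0.5898 & 2.841 & 0.598\\
 & & $\VV$ & 0.7916 & 2.209 & 0.798\\
\hline\hline
\end{tabular*}
\end{table}

Table~\ref{tab:loop} lists the loop functions. At leading order, in GeV$^{-1}$, they give
\begin{equation}
L^{(1)}_\nu=(2.311,\,2.386),\qquad L^{(2)}_\nu=(1.805,\,1.848,\,1.892),\qquad d=0.48 .
\end{equation}
The value of $d$ grows to about 0.7~GeV$^{-1}$ if the $X_2$ is 4~MeV lighter.

Define $r=|\chi_1g'|/(0.97\times2.0~\text{GeV}^{-2})$, which is the product $r'_\chi r'_g$ of Ref.~\cite{Shi:2023}. In Eq.~\eqref{eq:width}, an amplitude $A_1=|g'|d$ corresponds to an $X(3872)$ width of $0.126\,r^2$~keV. The threshold correction is therefore measured by
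\begin{equation}
\varepsilon=r\sqrt{\frac{0.126~\text{keV}}{\Gamma(X(3872)\to\gamma J/\psi)}}=(0.09\text{--}0.22)\,r .
\end{equation}

To keep track of the omitted $1/m_c$ corrections, we multiply the $X_2$ amplitudes for $\gamma J/\psi$ and $\gamma\psi(2S)$, relative to the one for $\omega J/\psi$, by factors $\eta$ and $\eta'$. Both equal one at leading order. The couplings $\chi_J$, the constant $C$ and the counterterms cancel among Eqs.~\eqref{eq:width}, \eqref{eq:tri} and \eqref{eq:om}. With Eqs.~\eqref{eq:kin} and \eqref{eq:pnum}, we arrive at our main relations:
\begin{align}
R_{X_2}&=3.32\,\frac{\eta'^2}{\eta^2}\Big(\sqrt{R_{X(3872)}}+\theta\varepsilon\Big)^2,\qquad|\theta|\le1,\label{eq:main1}\\
\frac{\Gamma(X_2\to\gamma J/\psi)}{\Gamma(X_2\to\omega J/\psi)}&\le0.0537\,\eta^2\rho,\label{eq:main2}\\
\frac{\Gamma(X_2\to\gamma\psi(2S))}{\Gamma(X_2\to\omega J/\psi)}&\le0.178\,\eta'^2\rho\,\Big(\sqrt{R_{X(3872)}}+\varepsilon\Big)^2.\label{eq:main3}
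\end{align}
The three coefficients are $5.252/1.583$, $1.583\times14.3/421.3$ and $5.252\times14.3/421.3$. Equation~\eqref{eq:main2} contains no unknown coupling and does not involve $R_{X(3872)}$. Equation~\eqref{eq:main3} does not involve $\eta$.

\begin{table}[tb]
\caption{\label{tab:res} Leading-order results for the central value of $\rho$. The limits carry its 40\% uncertainty, and scale as $\eta^2$ for $\gamma J/\psi$ and as $\eta'^2$ for $\gamma\psi(2S)$. The event numbers $N$ refer to the Belle sample of Ref.~\cite{Belle:2021} and use Eq.~\eqref{eq:Wlim}.}
\begin{tabular*}{\columnwidth}{@{\extracolsep\fill}lcccc}
\hline\hline
 & \multicolumn{2}{c}{$R_{X(3872)}=1.67$} & \multicolumn{2}{c}{$R_{X(3872)}<0.59$}\\
 & $\varepsilon=0$ & $\varepsilon=0.22$ & $\varepsilon=0$ & $\varepsilon=0.22$\\
\hline
$R_{X_2}$ & 5.5 & 3.8--7.6 & $<2.0$ & $<3.2$\\
$\Gamma(\gamma J/\psi)/\Gamma(\omega J/\psi)$ & $\le1.5\%$ & $\le1.5\%$ & $\le1.5\%$ & $\le1.5\%$\\
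$\Gamma(\gamma\psi(2S))/\Gamma(\omega J/\psi)$ & $\le8.0\%$ & $\le11\%$ & $\le2.8\%$ & $\le4.7\%$\\
$N(X_2\to\gamma J/\psi)$ & $\lesssim2.0$ & $\lesssim2.0$ & $\lesssim2.0$ & $\lesssim2.0$\\
$N(X_2\to\gamma\psi(2S))$ & $\lesssim3.8$ & $\lesssim5.2$ & $\lesssim1.3$ & $\lesssim2.2$\\
$W_\omega$ required by Eq.~\eqref{eq:belle} [eV] & $\ge15$ & $\ge11$ & $\ge42$ & $\ge26$\\
\hline\hline
\end{tabular*}
\end{table}

The results are collected in Table~\ref{tab:res}. For $\varepsilon=0$ the double ratio is 3.3, twice the value found in Ref.~\cite{Shi:2023}. With the LHCb input, the molecular $R_{X_2}$ overlaps the quark-model values of 3.8--3.9 for the $\chi_{c2}(2P)$~\cite{Barnes}. A ratio near 4 would thus not identify the state as a charmonium.

We have not calculated $\eta$ and $\eta'$, and can only estimate them. They also absorb isospin breaking, which should be similar for two states that each lie at their neutral threshold. For the $\chi_{c1,2}(1P)$, the measured $\gamma J/\psi$ widths obey the $k^3$ rule to better than 10\%~\cite{PDG}. Larger deviations can occur when the leading amplitude involves cancellations. For example, if Eqs.~\eqref{eq:L1} and \eqref{eq:L2} are extrapolated to the $J/\psi$ with $\lambda=0$, then $A_2/A_1=0.96$ at leading order, but 1.8 when the charm magnetic moment is included. The same change for the $\psi(2S)$ takes $A_2/A_1$ from 0.80 to 0.95. We therefore regard $\eta$ as uncertain by up to a factor of two, and $\eta'$ as better controlled. This limits the precision of Eq.~\eqref{eq:main1}, where $\eta\simeq1.5$ would reproduce the earlier double ratio.

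Next, we turn to two-photon production. Let $W_f=\Gamma_{\gamma\gamma}\text{Br}(X_2\to f)$, and write $W_\omega$ for the $\omega J/\psi$ mode. Ratios of the $W_f$ are ratios of partial widths, so neither $\Gamma_{\gamma\gamma}$ nor the total width is needed.

BaBar~\cite{BaBar:2012} selected 95 events of $\gamma\gamma\to\omega J/\psi$. Of these, $59\pm10$ belong to the $X(3915)$ and correspond to $(52\pm10\pm3)$~eV for spin 0. The only other excess reported is near 4025~MeV, where a Gaussian with free parameters gives $5\pm3$ events. The efficiency is almost independent of the mass.

To convert events into $W_\omega$ for a tensor at 4014~MeV, we apply three factors. The first is $2J+1=5$. The second is the relative efficiency for helicity 2, for which we adopt the ratio $1.26/1.85=0.68$ found by Belle in the same reaction~\cite{Belle:2009}. The third is the photon flux, which for a resonance of mass $m$ varies as $m^{-3}[(2+y^2)^2\ln(1/y)-(1-y^2)(3+y^2)]$ with $y=m/\sqrt s$~\cite{Low}. It falls by a factor of 1.11 between 3919 and 4014~MeV. One event thus corresponds to $52\times1.11/(5\times0.68\times59)\simeq0.3$~eV. Allowing ten events, twice the fitted excess, we obtain
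\begin{equation}
W_\omega\lesssim3~\text{eV}.
\label{eq:Wlim}
\end{equation}

Equation~\eqref{eq:Wlim} is our inference from published yields, with interference neglected as in the experimental fits. It is not a limit set by the collaboration. As an extreme alternative, one may assign to the $X_2$ every event outside the $X(3915)$, whatever its mass. The 36 such events at BaBar give $W_\omega\simeq10$~eV. So do the 24 at Belle, where 49 of 73 events correspond to 18~eV for a tensor~\cite{Belle:2009}.

From Eqs.~\eqref{eq:rho}, \eqref{eq:main2} and \eqref{eq:Wlim},
\begin{equation}
W_{\gamma J/\psi}\lesssim0.044\,\eta^2~\text{eV}.
\label{eq:Wg}
\end{equation}
In the Belle sample, 1.2~eV corresponds to 19 events of $\gamma\psi(2S)$. As in Ref.~\cite{Shi:2023}, we assume equal efficiencies for the two radiative modes and divide by $\text{Br}(\psi(2S)\to\pi^+\pi^-J/\psi)=0.3468$. This gives 46 events per eV in $\gamma J/\psi$, and
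\begin{equation}
N(X_2\to\gamma J/\psi)\lesssim2\,\eta^2 .
\label{eq:N}
\end{equation}
Even the extreme value $W_\omega=10$~eV gives only $7\eta^2$ events. The earlier estimate of at least 35 was based on attributing the Belle excess to the $X_2$. It would require $\eta\gtrsim4$ with Eq.~\eqref{eq:Wlim}.

Conversely, suppose that the Belle excess is the $X_2$. Then Eqs.~\eqref{eq:belle} and \eqref{eq:Wg} give a lower bound,
\begin{equation}
R_{X_2}\gtrsim28/\eta^2 ,
\label{eq:Rlow}
\end{equation}
which uses no theoretical input on the $\psi(2S)$. A value $R_{X_2}\lesssim1$ would need $\eta\gtrsim5$. If both Eq.~\eqref{eq:belle} and Eq.~\eqref{eq:rho} are shifted by one standard deviation in the favorable direction, it still needs $\eta\gtrsim3.5$. With the extreme value of $W_\omega$ and central inputs, it needs $\eta\gtrsim2.9$. All of these lie beyond the estimates above.

Finally, Eq.~\eqref{eq:main3} tests the Belle excess directly. For $r\le1$, the $X_2$ supplies at most about 5 of the $19\pm7$ events with the LHCb input, and about 2 with the BESIII input. Accounting for all 19 would require an $\omega J/\psi$ peak of at least 36 or 85 events, respectively, in the BaBar sample. Equivalently, it would require $\eta'\gtrsim1.9$ or $\eta'\gtrsim2.9$. Given the errors of Eqs.~\eqref{eq:belle} and \eqref{eq:rho}, this is a tension of about two standard deviations, and we do not claim an exclusion.

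\section{Summary}
\label{sec:sum}

We have related the radiative decays of a molecular $X_2$ to those of the $X(3872)$ without fixing the counterterms. At leading order the two states share one counterterm for each charmonium, and it cancels in the bound of Eq.~\eqref{eq:tri}. The result is $R_{X_2}=3.32\,(\sqrt{R_{X(3872)}}+\theta\varepsilon)^2$, with $|\theta|\le1$ and $\varepsilon\le0.22$ for the benchmark couplings.

The same symmetry ties the radiative modes to $\omega J/\psi$, whose phase space is at least 29 times larger for the $X_2$ than for the $X(3872)$. The $\gamma J/\psi$ width is then at most about 1.5\% of the $\omega J/\psi$ width. Existing two-photon data leave room for about 2 events of $X_2\to\gamma J/\psi$ at Belle. They disfavor the $X_2$ as the main source of the $\gamma\psi(2S)$ excess. In particular, that identification cannot be combined with $R_{X_2}\lesssim1$ unless spin symmetry is broken far more strongly than we estimate.

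These conclusions rest on the pure molecular picture and on estimated, not calculated, $1/m_c$ corrections. Strong mixing with the $\chi_{c2}(2P)$ could evade them, as could a different spin for the Belle structure. They do not argue against the existence of the $X_2$, but they show that it should appear in $\omega J/\psi$ before it does in $\gamma J/\psi$. A dedicated fit of $\gamma\gamma\to\omega J/\psi$ at 4014~MeV with Belle and Belle~II data would replace Eq.~\eqref{eq:Wlim} by a measurement.

\appendix

\section{Spin matrix elements}
\label{app:spin}

For an emitted photon, $\bm E\to-ik\bm\epsilon^*$ and $(\bm r\cdot\nabla)\bm B\to-k^2(\bm n\cdot\bm r)\,\bm n\times\bm\epsilon^*$. By Eqs.~\eqref{eq:I1} and \eqref{eq:I2}, the overlap replaces $r^i$ by $f_c$ and $p^i$ by $-ih_c$, up to a common factor. The matrix element of Eq.~\eqref{eq:H} is thus proportional to
\begin{equation}
\epsilon_\psi^{*a}\sum_c\Big\{f_c\,(P_cX)^{ai}\epsilon^{*i}
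+\Big[-\frac{ik}2f_c\,n^i(\bm n\times\bm\epsilon^*)^s+\frac{ih_c}M\,\epsilon_{sil}\,\epsilon^{*l}\Big](P_c\,m^sX)^{ai}\Big\}.
\label{eq:amp}
\end{equation}
The spin operators act as $(S_L^sX)^{aj}=-i\epsilon_{sjl}X^{al}$ and $(S_H^sX)^{aj}=-i\epsilon_{sal}X^{lj}$. For a spin operator $\bm O$, define $\gamma_\nu$ and $\sigma$ by
\begin{equation}
i\,\epsilon_\psi^{*a}n^i(\bm n\times\bm\epsilon^*)^s(O^sX)^{ai}=\gamma_\nu\,\epsilon_\psi^{*a}X^{al}\epsilon^{*l},\qquad
i\epsilon_{sil}(O^sX)^{ai}=\sigma X^{al}.
\end{equation}
The magnetic terms in Eq.~\eqref{eq:amp} are then $\frac k4\mu_\mp\gamma_\nu f_c-\mu_\mp\sigma h_c/(2M)$, with the upper sign for $\bm O=P_c\bm S$ and the lower sign for $\bm O=P_c\bm K$.

Direct contraction gives $\gamma_\nu=1$ and $\sigma=2$ for $\bm S_L$, and $\sigma=(-1)^J$ for $\bm S_H$. Since $(\bm n\times\bm\epsilon^*)\cdot\bm O$ is a lowering operator, $\bm S_H$ has $\gamma_\nu=\langle1,\nu;1,0|J,\nu\rangle/\langle1,\nu-1;1,1|J,\nu\rangle$. This equals $-\nu$ for $J=1$ and $2-\nu$ for $J=2$. The pairs $(\gamma_\nu,\sigma)$ are therefore
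\begin{equation}
\begin{array}{lcc}
 & \bm S & \bm K\\
J=1: & (1-\nu,\;1) & (1+\nu,\;3)\\
J=2: & (3-\nu,\;3) & (\nu-1,\;1).
\end{array}
\end{equation}

It remains to assign these to channels. The total spin $\bm S$ leaves the channel unchanged. The operator $\bm K$ reverses the symmetry of the tensor, so for $J=2$ it leads to $\DV$. For $J=1$, write $X^{aj}=\epsilon_{ajl}x^l$. Then
\begin{equation}
(K^sX)^{aj}=-i\big(2x^s\delta^{aj}-\delta^{sa}x^j-\delta^{sj}x^a\big).
\end{equation}
The trace part is $-\frac{4i}3x^s\delta^{aj}$, which contributes $(4\nu/3,\,4/3)$. By Eq.~\eqref{eq:proj}, three quarters of this, $(\nu,1)$, belongs to $\DD$. The remainder of $(1+\nu,3)$, namely $(1,2)$, belongs to $\VV$. This gives Eqs.~\eqref{eq:L1} and \eqref{eq:L2}.

\section{Comparison with the relativistic loops}
\label{app:comp}

The traces of the projectors in Eq.~\eqref{eq:proj} give the familiar weights $1:4:7$ for the $\psi$ couplings to $\DD$, $\DV$ and $\VV$. The Lagrangian of Ref.~\cite{Shi:2023}, Eq.~(5) there, has the same weights. Its $\DV$ term yields the vertex $g_2\epsilon_{\mu\nu\alpha\beta}v^\alpha(k_1+k_2)^\beta$, where $k_1$ and $k_2$ are the meson momenta in the convention of that paper. For $v=k_1/m_{D^*}$, this is
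\begin{equation}
\frac{g_2}{m_{D^*}}\,\epsilon_{\mu\nu\alpha\beta}k_1^\alpha k_2^\beta .
\end{equation}
The Feynman rule in Eq.~(8) of Ref.~\cite{Shi:2023} has $2g_2/m_{D^*}$ instead, while the $\VV$ rule agrees with the Lagrangian. The rules as printed thus correspond to weights $1:16:7$, which violate HQSS. The leading electric term contains this vertex for the $X(3872)$, but not for the $X_2$.

\begin{table}[tb]
\caption{\label{tab:comp} Loop contributions to the $\gamma\psi(2S)$ widths in keV, for $\lambda=0$, $\chi_1=0.97$~GeV$^{-1/2}$, $\chi_2=1.3$~GeV$^{-1/2}$ and $g'=2$~GeV$^{-3/2}$. Equal reduced amplitudes, $A_2=A_1$, would give a ratio of 9.1.}
\begin{tabular*}{\columnwidth}{@{\extracolsep\fill}lccc}
\hline\hline
 & $X(3872)$ & $X_2$ & ratio\\
\hline
Leading order & 3.0 & 17.6 & 5.8\\
With the charm magnetic moment & 2.7 & 22.2 & 8.2\\
The same, with the $\psi\DV$ vertex doubled & 13.2 & 21.7 & 1.6\\
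Ref.~\cite{Shi:2023} & 17.5--22.7 & 25.0--37.6 & 1.4--1.7\\
\hline\hline
\end{tabular*}
\end{table}

We can test this by doubling $f_{\DV}$ and $h_{\DV}$ in Eqs.~\eqref{eq:L1} and \eqref{eq:L2}. As Table~\ref{tab:comp} shows, the ratio of the two widths found in Ref.~\cite{Shi:2023} is then reproduced. The widths themselves agree within 25\% with those at the lowest renormalization scale used there. With the symmetric vertex, the ratio is four to five times larger.

The same vertex enters the $\gamma J/\psi$ loops of Ref.~\cite{Shi:2023}, so part of its effect cancels in the double ratio. We have not repeated that relativistic calculation, and the results of Section~\ref{sec:res} do not rely on it.

\begin{thebibliography}{99}

\bibitem{Guo:2017jvc} F.-K.~Guo, C.~Hanhart, U.-G.~Mei{\ss}ner, Q.~Wang, Q.~Zhao and B.-S.~Zou, Rev. Mod. Phys. \textbf{90}, 015004 (2018).
\bibitem{Brambilla:2019esw} N.~Brambilla \textit{et al.}, Phys. Rept. \textbf{873}, 1 (2020).
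\bibitem{Belle:2003} S.-K.~Choi \textit{et al.} (Belle), Phys. Rev. Lett. \textbf{91}, 262001 (2003).
\bibitem{Nieves:2012} J.~Nieves and M.~Pav\'on Valderrama, Phys. Rev. D \textbf{86}, 056004 (2012).
\bibitem{Guo:2013} F.-K.~Guo, C.~Hidalgo-Duque, J.~Nieves and M.~Pav\'on Valderrama, Phys. Rev. D \textbf{88}, 054007 (2013).
\bibitem{Tornqvist} N.~A.~T\"ornqvist, Z. Phys. C \textbf{61}, 525 (1994).
\bibitem{Belle:2021} X.~L.~Wang \textit{et al.} (Belle), Phys. Rev. D \textbf{105}, 112011 (2022), arXiv:2105.06605.
\bibitem{Shi:2023} P.-P.~Shi, J.~M.~Dias and F.-K.~Guo, arXiv:2302.13017.
\bibitem{BESIII:2020} M.~Ablikim \textit{et al.} (BESIII), Phys. Rev. Lett. \textbf{124}, 242001 (2020).
\bibitem{Guo:2014taa} F.-K.~Guo, C.~Hanhart, Yu.~S.~Kalashnikova, U.-G.~Mei{\ss}ner and A.~V.~Nefediev, Phys. Lett. B \textbf{742}, 394 (2015), arXiv:1410.6712.
\bibitem{Molnar} D.~A.~S.~Molnar, R.~F.~Luiz and R.~Higa, arXiv:1601.03366.
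\bibitem{Guo:2026} F.-K.~Guo, C.~Hanhart and A.~Nefediev, arXiv:2603.02671.
\bibitem{LHCb:2024} R.~Aaij \textit{et al.} (LHCb), JHEP \textbf{11}, 121 (2024).
\bibitem{BelleII:2026} M.~Abumusabh \textit{et al.} (Belle and Belle II), arXiv:2612.14786.
\bibitem{Nakamura} S.~X.~Nakamura, arXiv:2602.19165.
\bibitem{Shi:2024} P.-P.~Shi, V.~Baru, F.-K.~Guo, C.~Hanhart and A.~Nefediev, arXiv:2312.05389.
\bibitem{Zheng} Y.~Zheng, Z.~Cai, G.~Li, S.~Liu, J.~Wu and Q.~Wu, arXiv:2401.03219.
\bibitem{Yue} Z.-L.~Yue, M.-Y.~Duan, C.-H.~Liu, D.-Y.~Chen and Y.-B.~Dong, arXiv:2208.12796.
\bibitem{Baru:2017} V.~Baru, C.~Hanhart and A.~V.~Nefediev, JHEP \textbf{06}, 010 (2017), arXiv:1703.01230.
\bibitem{Voloshin} M.~B.~Voloshin, Phys. Lett. B \textbf{604}, 69 (2004); Phys. Rev. D \textbf{84}, 031502 (2011).
\bibitem{Braaten} E.~Braaten and M.~Kusunoki, Phys. Rev. D \textbf{72}, 014012 (2005); Phys. Rev. D \textbf{72}, 054022 (2005).
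\bibitem{Mehen:2015} T.~Mehen, Phys. Rev. D \textbf{92}, 034019 (2015), arXiv:1503.02719.
\bibitem{DeFazio} F.~De Fazio, Phys. Rev. D \textbf{79}, 054015 (2009).
\bibitem{Ma} L.~Ma, Z.-F.~Sun, X.-H.~Liu, W.-Z.~Deng, X.~Liu and S.-L.~Zhu, Phys. Rev. D \textbf{90}, 034020 (2014).
\bibitem{MehenSpringer} T.~Mehen and R.~Springer, Phys. Rev. D \textbf{83}, 094009 (2011).
\bibitem{Baru:2016} V.~Baru \textit{et al.}, Phys. Lett. B \textbf{763}, 20 (2016).
\bibitem{Hu} J.~Hu and T.~Mehen, Phys. Rev. D \textbf{73}, 054003 (2006).
\bibitem{GSW} M.~Gell-Mann, D.~Sharp and W.~G.~Wagner, Phys. Rev. Lett. \textbf{8}, 261 (1962).
\bibitem{PDG} S.~Navas \textit{et al.} (Particle Data Group), Phys. Rev. D \textbf{110}, 030001 (2024).
\bibitem{Belle:2011} S.-K.~Choi \textit{et al.} (Belle), Phys. Rev. D \textbf{84}, 052004 (2011), arXiv:1107.0163.
\bibitem{BESIII:2019} M.~Ablikim \textit{et al.} (BESIII), Phys. Rev. Lett. \textbf{122}, 232002 (2019), arXiv:1903.04695.
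\bibitem{BaBar:2020} J.~P.~Lees \textit{et al.} (BaBar), Phys. Rev. Lett. \textbf{124}, 152001 (2020).
\bibitem{LHCb:2020} R.~Aaij \textit{et al.} (LHCb), Phys. Rev. D \textbf{102}, 092005 (2020).
\bibitem{Barnes} T.~Barnes and S.~Godfrey, Phys. Rev. D \textbf{69}, 054008 (2004); T.~Barnes, S.~Godfrey and E.~S.~Swanson, Phys. Rev. D \textbf{72}, 054026 (2005).
\bibitem{BaBar:2012} J.~P.~Lees \textit{et al.} (BaBar), Phys. Rev. D \textbf{86}, 072002 (2012), arXiv:1207.2651.
\bibitem{Belle:2009} S.~Uehara \textit{et al.} (Belle), Phys. Rev. Lett. \textbf{104}, 092001 (2010), arXiv:0912.4451.
\bibitem{Low} F.~E.~Low, Phys. Rev. \textbf{120}, 582 (1960).

\end{thebibliography}

\end{document}
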